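\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\begin{document}

\title{\textbf{Optimal levels for equivariant prequantization on the space of
connections in every degree}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

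\begin{abstract}
An invariant polynomial of degree $r$ and a closed $d$-manifold in the base of a
principal bundle define a gauge equivariant form of degree $2r-d$ on the space of
connections. It is known that this form is prequantized by an equivariant line
bundle, or higher gerbe, when the polynomial represents an integral class. For
the groups $U(n)$, $O(n)$, $SO(2n+1)$ and $Sp(n)$, and for all $n$, $r$ and $d$,
we find the exact lattice of polynomials for which a prequantization always
exists. It is given by a closed formula, and it allows denominators as large as
the middle binomial coefficient. For $U(n)$, $O(n)$ and $SO(2n+1)$ the lattice
is determined by the maximal torus, while for $Sp(n)$ there is a correction by
a factor $2$. For $SO(2n)$, $n\geq5$, we show that the maximal torus gives the
wrong answer at every prime greater than $n$.
\end{abstract}

\noindent\emph{Mathematics Subject Classification:\/} Primary 53C05; Secondary
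53C08, 55R40, 57R20, 58D27.

\section{Introduction}

This paper is about the levels at which the space of connections can be
prequantized. Two examples over a closed oriented surface illustrate the
question (the notation is collected in Section \ref{notation}).

For $G=SU(2)$, the Atiyah-Bott symplectic form \cite{AB} associated to an
integer multiple of the second Chern class is the curvature of a gauge
equivariant line bundle \cite{RSW}. Here the levels are the integral
characteristic classes. For $G=SO(3)$ the integral classes of degree four are
the multiples of $p_{1}$, which has level $4$. Krepski \cite{Kr} showed that
the moduli space of flat connections is nevertheless prequantizable at every
even level. So integrality of the characteristic class can be more than is
needed.

In general, let $P\rightarrow M$ be a principal $G$-bundle with space of
connections $\cA$ and gauge group $\cG$, and let $\mathbb{A}$ be the
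tautological connection on $P\times\cA$. Given $p\in I^{r}(G)$ and a map
$c\colon C\rightarrow M$ from a closed oriented $d$-manifold, the equivariant
characteristic form of $\mathbb{A}$ yields a closed equivariant form
\[
\varpi_{c}=\int_{c}p_{\cG}^{\mathbb{A}}\in\Omega_{\cG}^{q}(\cA),\qquad q=2r-d.
\]
Ferreiro P\'erez \cite[Theorem 1]{F1} proved that, if $q=2$ and $p$ represents
a class $\Upsilon\in H^{2r}(\B G,\Z)$, then the action of $\cG$ lifts to
$\cA\times U(1)$, preserving a connection whose equivariant curvature is
$\varpi_{c}$. He gave a second proof in \cite{F2}. For other values of $q$ the
line bundle is replaced by an equivariant differential character of order $q$,
that is, by the holonomy of a higher gerbe. For integral $p$ such objects are
obtained by transgression, see Fiorenza, Sati and Schreiber \cite{FSS}. We call
them \emph{equivariant prequantizations} of $\varpi_{c}$; the definition is in
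Section \ref{preq}.

Fix $d\geq0$ and $q\geq1$ with $d+q=2r$. We say that a real polynomial
$p\in I^{r}(G)$ is \emph{$(d,q)$-admissible} if $\varpi_{c}$ has an equivariant
prequantization for all $P$ and all $c$ with $\dim C=d$. The results just
quoted say that integral polynomials are admissible. Our aim is to find all the
admissible polynomials.

For a multi-index $\lambda$ with $|\lambda|=r$, consider the prime powers
$t=\ell^{m}$, $m\geq1$, that satisfy
\begin{equation}
\sum_{i}\fl{\frac{\lambda_{i}}{t}}>\fl{\frac{d}{2t}}+\fl{\frac{q}{2t}}.
\label{ineq}
\end{equation}
Let $N_{d,q}(\lambda)$ be the product of the primes $\ell$, with one factor for
each such $t$. Let $N_{d,q}^{\prime}(\lambda)$ be the same product with $t=2$
left out. We expand invariant polynomials in the monomial symmetric functions
$m_{\lambda}$ of the standard coordinates on the maximal torus.

\begin{theorem}
\label{main}Let $G$ be $U(n)$, $O(n)$, $SO(2n+1)$ or $Sp(n)$. A polynomial
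$p=\sum a_{\lambda}m_{\lambda}\in I^{r}(G)$ is $(d,q)$-admissible if and only
if, for every $\lambda$,
\begin{align*}
N_{d,q}(\lambda)\,a_{\lambda}&\in\Z\qquad\text{when }G=U(n),\ O(n),\ SO(2n+1),\\
N_{d,q}^{\prime}(\lambda)\,a_{\lambda}&\in\Z\qquad\text{when }G=Sp(n).
\end{align*}
In that case the equivariant prequantizations of $\varpi_{c}$ form a torsor
under $H^{q-1}(\B\cG,\R/\Z)$.
\end{theorem}

For these groups the hypothesis of \cite{F1,F2,FSS} is that all the
$a_{\lambda}$ are integers. When $q=2$, inequality (\ref{ineq}) holds exactly
when $t$ divides every $\lambda_{i}$, and we get the sharp form of
\cite[Theorem 1]{F1}.

\begin{corollary}
\label{two}Let $G$ and $p$ be as in Theorem \ref{main}, and let $d=2r-2$. The
action of $\cG$ lifts to $\cA\times U(1)$ with an invariant connection of
equivariant curvature $\varpi_{c}$, for all $P$ and $c$, if and only if all the
numbers $\gcd(\lambda)\,a_{\lambda}$ are integers. For $Sp(n)$ they must be
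even integers.
\end{corollary}

For $r=2$ this gives $\Z c_{2}$ for $SU(2)=Sp(1)$ and $\frac{1}{2}\Z p_{1}$ for
$SO(3)$, in agreement with the two examples above. The denominators are much
larger when $d$ and $q$ are both large. For the partition with one part we have
$N_{d,q}((r))=r!/(\fl{d/2}!\fl{q/2}!)$, by Lemma \ref{gcd}. Since admissibility
is preserved by pullback along homomorphisms, we obtain a statement for every
compact group.

\begin{corollary}
For any unitary representation $V$ of a compact Lie group, the polynomial
$\fl{d/2}!\,\fl{q/2}!\,\ch_{r}(V)$ is $(d,q)$-admissible. For the standard
representation of $U(n)$ no smaller positive multiple of $\ch_{r}$ is
admissible, while the first integral multiple is $r!\ch_{r}$.
\end{corollary}

For a torus the admissible polynomials turn out to be the integer combinations
of the $x^{\lambda}/N_{d,q}(\lambda)$. Thus for $U(n)$, $O(n)$ and $SO(2n+1)$ a
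polynomial is admissible exactly when its restriction to the maximal torus is,
and for $Sp(n)$ this is true up to a factor $2$. It is natural to expect the
same for every compact group once finitely many primes are inverted. This is
false.

\begin{theorem}
\label{counter}Let $n\geq5$ and let $\ell>n$ be a prime. Put $d=6\ell-2$,
$q=2n$ and
\[
p=\frac{1}{\ell}\,x_{1}\cdots x_{n}\sum_{i}x_{i}^{3\ell-1}.
\]
Then $p$ is $(d,q)$-admissible for the maximal torus of $SO(2n)$, but not for
$SO(2n)$.
\end{theorem}

For $SU(n)$ we determine the lattice when $n=2$ or $n\geq r$, and otherwise at
the primes not dividing $n$ (Proposition \ref{SU}). We do not determine it for
the remaining groups. Also, a class $\Upsilon$ selects one prequantization,
whereas at the new levels we prove existence and classification without
selecting a preferred one.

The proof of Theorem \ref{main} goes as follows. A standard argument, in the
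manner of Cheeger and Simons \cite{CS}, reduces it to finding the exact
divisibility of the characteristic numbers of arbitrary bundles over a product
$C\times S$. For complex bundles we use the K\"unneth formula in $K$-theory, and
then apply the splitting principle to each factor separately. The use of
$K$-theory to study the integral cohomology of $\B\cG$ goes back to
\cite[\S2]{AB}, for surfaces; for $SU(2)$ over some $4$-complexes that
cohomology was studied by Masbaum \cite{Mas}. Quaternionic bundles need in
addition Schur's $Q$-functions, and real bundles need Anderson duality for
$KO$. The bounds are attained by sums of line bundles, except for $Sp(n)$, where
we use a topological version of Hecke modifications.

\section{Notations and conventions\label{notation}}

The group $G$ is a compact Lie group, $M$ is compact and $\cG=\mathrm{Gau}P$.
The last two assumptions do not affect the existence results, because a
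prequantization for $c^{\ast}P\rightarrow C$ can be pulled back to any $M$ and
to any group acting by gauge transformations. We identify the space $I^{r}(G)$
of invariant polynomials of degree $r$ with $H^{2r}(\B G,\R)$, and write $p(Q)$
for the real characteristic class of a bundle $Q$.

The standard generators of $H^{2}(\B U(1)^{n},\Z)$ are $x_{1},\ldots,x_{n}$.
For a partition $\lambda$, $m_{\lambda}$ is the sum of the distinct permutations
of the monomial $x^{\lambda}$. The $m_{\lambda}$ with at most $n$ parts form a
basis of $I(U(n))$. Those with all parts even form a basis for $Sp(n)$,
$O(2n)$, $O(2n+1)$ and $SO(2n+1)$. We write $|\lambda|=\sum\lambda_{i}$ and
$\lambda!=\prod\lambda_{i}!$. The definitions of $N_{d,q}$ and
$N_{d,q}^{\prime}$ are also used for $q=0$. Whenever a bidegree $(d,q)$ is under
discussion we put
\[
j=\fl{d/2},\qquad k=\fl{q/2}.
\]

We denote by $\hat{H}^{q}(S)$ the differential characters of order $q$ on a
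manifold $S$, and by $\varsigma(\beta)$ the character defined by a
$(q-1)$-form $\beta$. A closed $q$-form is the curvature of a character if and
only if its periods are integers, and the characters with that curvature then
form a torsor under $H^{q-1}(S,\R/\Z)$ \cite{CS}. The transgression form of two
connections is $Tp(B^{\prime},B)$. The sign of $\int_{c}$ is chosen so that it
commutes with the exterior differential.

\section{Equivariant prequantization of arbitrary order\label{preq}}

A \emph{family} over a finite dimensional manifold $S$ is a principal
$G$-bundle $Q\rightarrow M\times S$, isomorphic to $P\times S$ locally in $S$,
with a connection $B$. A \emph{bundle map} between families is a $G$-bundle map
covering a map of the form $\mathrm{id}_{M}\times f$.

Locally $B=A(s)+\zeta$, with $A\colon S\rightarrow\cA$ and
$\zeta\in\Omega^{1}(S,\mathrm{Lie}\,\cG)$. So a family is the same as a
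principal $\cG$-bundle with connection over $S$ together with an equivariant map
to $\cA$. The three components of $F_{B}$ are $F_{A}$, the covariant
differential of $A$, and the curvature of $\zeta$. Accordingly, the Chern-Weil
homomorphism sends $\varpi_{c}$ to
\[
\varpi_{c}(B)=\int_{c}p(F_{B})\in\Omega^{q}(S)
\]
(compare \cite{Fr}). Following the approach to equivariant forms and characters
of Freed and Hopkins \cite{FH} and Redden \cite{Re}, we define an
\emph{equivariant prequantization} of $\varpi_{c}$ to be a choice, for each
family, of a character $\chi_{B}\in\hat{H}^{q}(S)$ with curvature
$\varpi_{c}(B)$, natural under the bundle maps that preserve connections. If $p$
represents $\Upsilon$, the integral over $c$ of the Cheeger-Simons character of
$B$ is an example.

\begin{proposition}
\label{criterion}The form $\varpi_{c}$ has an equivariant prequantization if
and only if $\varpi_{c}(B)$ has integer periods for every family. The
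prequantizations then form a torsor under $H^{q-1}(\B\cG,\R/\Z)$. Consequently
$p$ is $(d,q)$-admissible if and only if
\begin{equation}
\langle p(Q),[C]\times z\rangle\in\Z\label{period}
\end{equation}
for every closed oriented $d$-manifold $C$, finite complex $S$, class
$z\in H_{q}(S,\Z)$ and principal $G$-bundle $Q\rightarrow C\times S$.
\end{proposition}

\begin{proof}
Integrality of the periods is clearly necessary. Assume it, and consider the
torsor of characters with curvature $\varpi_{c}(B)$. Adding
$\varsigma(\int_{c}Tp(B^{\prime},B))$ identifies the torsors of two connections
on $Q$. These identifications are transitive, since $Tp$ is additive up to exact
forms. We obtain a torsor $\cT(Q)$, contravariant for all bundle maps.

A prequantization respects these identifications, as one sees from the
connection $B+t(B^{\prime}-B)$ over $S\times\R$. It is therefore the same as a
natural choice of an element in each $\cT(Q)$. The projection
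$Q\times\R\rightarrow Q$ induces a bijection of torsors, so homotopic bundle
maps induce the same map.

The space $\B\cG$ is the component of $P$ in $\mathrm{Map}(M,\B G)$
\cite[Proposition 2.4]{AB}, and its homotopy groups are countable. Hence there
are manifolds $S_{1},S_{2},\ldots$ with $n_{i}$-connected maps
$S_{i}\rightarrow\B\cG$, where $n_{1}>q$ and $n_{i+1}>\max(n_{i},\dim S_{i})$.
Let $Q_{i}\rightarrow M\times S_{i}$ be the corresponding bundles. If
$\dim S<n_{i}$, any $Q$ has a bundle map to $Q_{i}$, unique up to homotopy. The
resulting maps $\cT(Q_{i+1})\rightarrow\cT(Q_{i})$ are bijections of torsors
under $H^{q-1}(\B\cG,\R/\Z)$. So every element of $\cT(Q_{1})$ extends uniquely
to a natural choice.

Finally, every period of $\varpi_{c}(B)$ is, up to sign, a number of the form
(\ref{period}). Conversely every such number is a period: take $M=C$ and replace
$S$, which may be assumed connected, by a homotopy equivalent manifold.
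\end{proof}

\subsection{Order 2 and line bundles}

Let $q=2$ and write $\varpi_{c}=\sigma_{c}+\mu_{c}$, with $\sigma_{c}$ a
$2$-form and $\mu_{c}$ its co-moment map. As in \cite{F1}, a background
connection $A_{0}$ gives a form
$\rho_{c}=\int_{c}Tp(\mathbb{A},A_{0})\in\Omega^{1}(\cA)$ with
$d\rho_{c}=\sigma_{c}$. It defines the connection
$\Xi_{c}=\theta-2\pi i\rho_{c}$ on $\cA\times U(1)$, where $\theta$ is the
Maurer-Cartan form. The next result links our definition with Corollary
\ref{two}. The formula for the lift is taken from \cite{F1,F2}.

\begin{proposition}
For $q=2$, the equivariant prequantizations of $\varpi_{c}$ correspond
bijectively to the lifts of the action of $\cG$ to $\cA\times U(1)$ for which
$\Xi_{c}$ is invariant and has equivariant curvature $\varpi_{c}$.
\end{proposition}

\begin{proof}
Write a lift as $(A,u)\mapsto(\phi A,e^{2\pi i\alpha_{\phi}(A)}u)$. Suppose that
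it preserves $\Xi_{c}$, with equivariant curvature $\sigma_{c}+\mu$. Then each
family has an associated $U(1)$-bundle with connection on $S$, whose curvature
is the Chern-Weil image of $\sigma_{c}+\mu$. If $\mu=\mu_{c}$, the
log-holonomies of these connections form a prequantization.

By parallel transport, every family over the circle is, after
reparametrization, the mapping torus of a pair $(\phi,\gamma)$. Here
$\phi\in\cG$ and $\gamma$ is a path from some $A$ to $\phi A$, constant near its
ends. Its log-holonomy is
\begin{equation}
h(\phi,\gamma)=\int_{\gamma}\rho_{c}-\alpha_{\phi}(A),\label{hol}
\end{equation}
so the lift is determined by the prequantization.

Conversely, given a prequantization $\chi$, let $h(\phi,\gamma)$ be its value on
the mapping torus and define $\alpha$ by (\ref{hol}). A deformation of $\gamma$
gives a family over a cylinder, so $h$ changes by the integral of
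$\sigma_{c}=d\rho_{c}$. By Stokes' theorem $\alpha_{\phi}(A)$ is independent of
$\gamma$, and $d\alpha_{\phi}=\phi^{\ast}\rho_{c}-\rho_{c}$. When
$(\phi,\gamma)$ depends smoothly on parameters, $h$ is the value of a single
character on a smooth family of loops. Hence $\alpha$ is smooth.

Two pairs $(\phi,\gamma)$ and $(\psi,\gamma^{\prime})$ starting at $A$ give a
family over a figure eight. It extends to a pair of pants with
$\varpi_{c}(B)=0$, so
$h(\phi\psi,\gamma\ast\phi\gamma^{\prime})=h(\phi,\gamma)+h(\psi,\gamma^{\prime})$.
Therefore
\[
\alpha_{\phi\psi}(A)=\alpha_{\psi}(A)+\alpha_{\phi}(A)
+\int_{\gamma^{\prime}}(\phi^{\ast}\rho_{c}-\rho_{c})
=\alpha_{\psi}(A)+\alpha_{\phi}(\psi A).
\]
Thus $\alpha$ is a lift preserving $\Xi_{c}$, and its log-holonomy is $\chi$.
Comparing curvatures, $\mu-\mu_{c}$ vanishes at $A(s)$ on the curvature of
$\zeta$, for every family. At a point of $S=\R^{2}$ both of these can be
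prescribed, and so $\mu=\mu_{c}$.
\end{proof}

\section{The numbers $N_{d,q}(\lambda)$}

Since the floor function is superadditive, if (\ref{ineq}) holds for
$(\lambda\cup\lambda^{\prime},d+d^{\prime},q+q^{\prime})$ then it holds for
$(\lambda,d,q)$ or for $(\lambda^{\prime},d^{\prime},q^{\prime})$. Hence
\begin{equation}
N_{d+d^{\prime},q+q^{\prime}}(\lambda\cup\lambda^{\prime})\quad\text{divides}
\quad N_{d,q}(\lambda)\,N_{d^{\prime},q^{\prime}}(\lambda^{\prime}),\label{mult}
\end{equation}
and likewise for $N^{\prime}$. If all the parts of $\lambda$ are even, then
(\ref{ineq}) for $t=2$ reads $(d+q)/4>\fl{d/4}+\fl{q/4}$. In that case
\begin{equation}
N_{d,q}^{\prime}(\lambda)=N_{d,q}(\lambda)\ \text{ if }4\mid d,\qquad
N_{d,q}^{\prime}(\lambda)=\tfrac{1}{2}N_{d,q}(\lambda)\ \text{ if }4\nmid d.
\label{half}
\end{equation}

\begin{lemma}
\label{gcd}$N_{d,q}(\lambda)$ is the greatest common divisor of the integers
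$\lambda!/(\kappa!\,\nu!)$, where $\kappa,\nu$ are multi-indices with
$\kappa+\nu\leq\lambda$, $|\kappa|=j$ and $|\nu|=k$.
\end{lemma}

\begin{proof}
Fix a prime $\ell$, let $t$ run over $\ell,\ell^{2},\ldots$, and put
$|\lambda|_{t}=\sum\fl{\lambda_{i}/t}$. The exponent of $\ell$ in
$\lambda!/(\kappa!\nu!)$ is $\sum_{t}(|\lambda|_{t}-|\kappa|_{t}-|\nu|_{t})$,
and
\begin{equation}
|\kappa|_{t}+|\nu|_{t}\leq\min\left(|\lambda|_{t},\fl{j/t}+\fl{k/t}\right).
\label{min}
\end{equation}
As $|\lambda|\leq j+k+1$, we have $|\lambda|_{t}\leq\fl{j/t}+\fl{k/t}+1$. So
$|\lambda|_{t}$ exceeds the minimum in (\ref{min}) by $1$ if (\ref{ineq})
holds, and equals it otherwise. It remains to find $\kappa,\nu$ giving equality
in (\ref{min}) for all $t$.

We do this for any $j,k$ with $j+k\leq|\lambda|$, by induction on $j+k$. If
$j+k>0$, let $t_{0}\geq1$ be the largest power of $\ell$ that exceeds neither
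$\max\lambda_{i}$ nor $\max(j,k)$. Say $t_{0}\leq\lambda_{1}$ and
$t_{0}\leq j$. Subtract $t_{0}$ from $\lambda_{1}$ and from $j$, solve the
smaller problem, and add $t_{0}$ to $\kappa_{1}$. For $t\leq t_{0}$ both sides
of (\ref{min}) increase by $t_{0}/t$. For $t>t_{0}$ the right side is zero.
\end{proof}

\section{Characteristic numbers on a product\label{product}}

In this section we prove the following divisibility theorem.

\begin{theorem}
\label{div}Let $C$ and $S$ be finite complexes, $y\in H_{d}(C,\Z)$,
$z\in H_{q}(S,\Z)$, and let $Q$ be a principal $G$-bundle over $C\times S$. Then
$\langle m_{\lambda}(Q),y\times z\rangle$ is divisible by $N_{d,q}(\lambda)$ if
$G=U(n)$ or $O(n)$, and by $N_{d,q}^{\prime}(\lambda)$ if $G=Sp(n)$.
\end{theorem}

We may assume $C$ and $S$ connected. Let $R$ and $R^{\prime}$ be their integral
cohomology rings modulo torsion. Introduce variables $b_{1},b_{2},\ldots$ and
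put
\[
b_{\lambda}=\prod b_{\lambda_{i}},\qquad b(x)=1+\sum_{m\geq1}b_{m}x^{m},\qquad
\log b(x)=\sum_{m\geq1}g_{m}x^{m}.
\]
For an even element $\xi=\sum\xi_{m}$ of $R\otimes R^{\prime}\otimes\Q$, with
$\xi_{m}$ of degree $2m$, we define
\[
\Phi(\xi)=\exp\Big(\sum_{m\geq1}m!\,g_{m}\,\xi_{m}\Big).
\]
The map $\Phi$ turns sums into products, and $\Phi(e^{x})=b(x)$ for $x$ of
degree $2$. Thus $\Phi(\ch E)=\sum m_{\lambda}(E)b_{\lambda}$ for a complex
vector bundle $E$.

Let $\cD=\cD(R,R^{\prime})$ be the set of series $\sum w_{\lambda}b_{\lambda}$
such that $w_{\lambda}\in R\otimes R^{\prime}$ has degree $2|\lambda|$ and, for
every $(d,q)$, its component of bidegree $(d,q)$ is divisible by
$N_{d,q}(\lambda)$. By (\ref{mult}), $\cD$ is a ring, and its elements with
constant term $1$ form a group. Hence the $\xi$ with $\Phi(\xi)\in\cD$ form an
additive group.

We use the same definitions for other torsion free graded commutative rings,
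allowing formal series. Membership in $\cD$ may be checked after replacing $R$
and $R^{\prime}$ by larger rings in which they are additive direct summands.
Adjoining a root of a monic homogeneous polynomial is an extension of this kind.

\subsection{Complex bundles}

Let $\cK^{0}(R)$ be the group of even elements $a=\sum a_{m}\in R\otimes\Q$ such
that $a_{0}\in\Z$ and the total Chern class
\[
c(a)=\exp\Big(\sum_{m\geq1}(-1)^{m-1}(m-1)!\,a_{m}\Big)
\]
lies in $R$. By Newton's formulas $m!\,a_{m}\in R$, so $\cK^{0}(R)$ is a
lattice. Let $\cK^{1}(R)$ be the group of sums $\sum u_{j}/j!$ with
$u_{j}\in R^{2j+1}$. We put
\[
\cK=\cK^{0}(R)\otimes\cK^{0}(R^{\prime})\ \oplus\ \cK^{1}(R)\otimes\cK^{1}(R^{\prime}).
\]

\begin{lemma}
\label{kunneth}We have $\ch E\in\cK$ for every complex vector bundle $E$ on
$C\times S$.
\end{lemma}

\begin{proof}
The Chern character maps $K^{i}(C)$ into $\cK^{i}(R)$. For $i=0$ this is clear.
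For $i=1$ it holds because $c_{j+1}=\pm j!\ch_{j+1}$ on a suspension.

Choose homogeneous bases $(e_{\alpha})$ of $K^{\ast}(C)$ and
$(e_{\beta}^{\prime})$ of $K^{\ast}(S)$ modulo torsion. By the universal
coefficient theorem there are dual elements $\phi_{\alpha}\in K_{\ast}(C)$ and
$\phi_{\beta}^{\prime}\in K_{\ast}(S)$. Rationally $E$ is a combination of the
$e_{\alpha}\times e_{\beta}^{\prime}$, and the coefficients are the integers
$\pm\langle E,\phi_{\alpha}\times\phi_{\beta}^{\prime}\rangle$.
\end{proof}

\begin{lemma}
\label{complex}We have $\Phi(\cK)\subset\cD$.
\end{lemma}

\begin{proof}
Let $a\in\cK^{0}(R)$ and $a^{\prime}\in\cK^{0}(R^{\prime})$. After adjoining
roots to each ring, $c(a)=\prod(1+x_{i})$ and $c(a^{\prime})=\prod(1+y_{i})$.
Then $a\otimes a^{\prime}$ is an integer combination of elements $e^{x+y}$, with
$x$ of bidegree $(2,0)$ and $y$ of bidegree $(0,2)$, possibly zero. By Lemma
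\ref{gcd},
\[
\Phi(e^{x+y})=b(x+y)=1+\sum_{j+k>0}\binom{j+k}{k}x^{j}y^{k}\,b_{j+k}\in\cD.
\]

Now let $u\in R^{2j+1}$, $v\in(R^{\prime})^{2k+1}$ and $m=j+k+1$. Since
$u^{2}=0$,
\begin{equation}
\Phi\Big(\frac{u\otimes v}{j!\,k!}\Big)=1+\frac{m!}{j!\,k!}\,g_{m}\,u\otimes v.
\label{odd}
\end{equation}
Here $\frac{m!}{j!k!}g_{m}$ is the coefficient of $x^{j}y^{k}$ in
$b^{\prime}(x+y)\,b(x+y)^{-1}$. For all $j$ and $k$, the coefficient of
$x^{j}y^{k}$ in the first factor is $N_{2j+1,2k+1}((j+k+1))\,b_{j+k+1}$. The
second factor lies in $\cD(\Z[x],\Z[y])$. By (\ref{mult}), the coefficient of
$b_{\lambda}$ in $\frac{m!}{j!k!}g_{m}$ is divisible by
$N_{2j+1,2k+1}(\lambda)$. So (\ref{odd}) lies in $\cD$.
\end{proof}

These two lemmas prove Theorem \ref{div} for $U(n)$.

\subsection{Quaternionic bundles}

For the rest of Section \ref{product} we set $b_{m}=0$ for odd $m$, so that also
$g_{m}=0$ for odd $m$. Let $\cD^{\prime}\supset\cD$ be the ring defined with
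$N^{\prime}$ in place of $N$. Let $\xi\mapsto\bar{\xi}$ be multiplication by
$(-1)^{m}$ in degree $2m$, and put $\Psi(\xi)=\Phi(\xi/2)$. By Lemma
\ref{complex},
\begin{equation}
\Psi(\eta+\bar{\eta})=\Phi(\eta)\in\cD\qquad\text{for }\eta\in\cK.\label{norm}
\end{equation}

Let $G$ be $Sp(n)$ or $O(n)$, and let $\xi\in\cK$ be the Chern character of the
standard complex vector bundle associated to $Q$. Its nonzero roots are the
$\pm x_{i}$, so $\bar{\xi}=\xi$ and $\Psi(\xi)=\sum m_{\lambda}(Q)b_{\lambda}$.

A lattice with an involution is a direct sum of trivial, sign and regular
representations, and the tensor product of the regular representation with any
of these is a sum of regular ones. Let $\cK^{\pm}(R)$ be the subgroups of
$\cK^{0}(R)$ on which $\bar{a}=\pm a$. It follows that
\begin{equation}
\xi=\eta+\bar{\eta}+\xi^{+}+\xi^{-}+\xi^{\mathrm{odd}},\label{dec}
\end{equation}
with $\eta\in\cK^{0}(R)\otimes\cK^{0}(R^{\prime})$,
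$\xi^{\pm}\in\cK^{\pm}(R)\otimes\cK^{\pm}(R^{\prime})$ and
$\xi^{\mathrm{odd}}\in\cK^{1}(R)\otimes\cK^{1}(R^{\prime})$.

\begin{lemma}
\label{quat}We have $\Psi(\xi^{+})\in\cD$ and
$\Psi(\xi^{-}),\Psi(\xi^{\mathrm{odd}})\in\cD^{\prime}$.
\end{lemma}

\begin{proof}
For $\xi^{\mathrm{odd}}$, passing from $\Phi$ to $\Psi$ divides the last term of
(\ref{odd}) by $2$. By (\ref{half}) the result lies in $\cD^{\prime}$.

If $a\in\cK^{+}(R)$, its odd Chern classes vanish. After adjoining roots,
$c(a)=\prod(1-x_{i}^{2})$, and $a$ is an integer plus $f+\bar{f}$, where
$f=\sum e^{x_{i}}$. The same applies to $a^{\prime}\in\cK^{+}(R^{\prime})$. So
$a\otimes a^{\prime}$ is an integer plus an element to which (\ref{norm})
applies. This deals with $\xi^{+}$.

For $\xi^{-}$ we use a universal example. Take variables $x_{1},\ldots,x_{h}$ of
degree $2$, with $h$ larger than all the degrees involved, and disregard
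polynomials of degree greater than $h$. Let $a^{u}=\sum(e^{x_{i}}-e^{-x_{i}})$,
and let $\Gamma$ be the ring generated by the homogeneous components of
\[
c(a^{u})=\prod_{i}\frac{1+x_{i}}{1-x_{i}}.
\]
We need two facts from \cite[III.8]{Mac}. First, $\Gamma\otimes\Q$ is the
polynomial ring on the odd power sums. Second, $\Gamma$ has a $\Z$-basis
$Q_{\nu}$, indexed by the partitions with distinct parts, such that
$Q_{\nu}=2^{l(\nu)}m_{\nu}$ plus terms lower in the dominance order. Here
$l(\nu)$ is the number of nonzero entries of $\nu$.

By the first fact, for any $a\in\cK^{-}(R)$ there is a ring homomorphism
$\Gamma\otimes\Q\rightarrow R\otimes\Q$ sending $a^{u}$ to $a$. It sends
$c(a^{u})$ to $c(a)$, and hence $\Gamma$ into $R$. So it suffices to show that
$\Psi(a^{u}\otimes a^{u})\in\cD^{\prime}(\Gamma,\Gamma)$.

Let $\mathcal{O}$ be the ring generated by the elements $2x_{i}^{m}$, $m\geq1$.
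It has the basis $2^{l(\nu)}x^{\nu}$, with $\nu$ any multi-index, and it
contains $\Gamma$. By the second fact the basis of $\Gamma$ is unitriangular
with respect to part of this basis. So $\Gamma$ is a direct summand of
$\mathcal{O}$, and we may work in $\cD^{\prime}(\mathcal{O},\mathcal{O})$. With
variables $y_{1},\ldots,y_{h}$ in the second factor,
\[
\Psi(a^{u}\otimes a^{u})=\prod_{i,i^{\prime}}
\frac{b(x_{i}+y_{i^{\prime}})}{b(x_{i}-y_{i^{\prime}})}.
\]
By (\ref{half}) and Lemma \ref{gcd},
\[
b(x+y)-b(x-y)=4\sum_{j,k\text{ odd}}N_{2j,2k}^{\prime}((j+k))\,x^{j}y^{k}\,b_{j+k}.
\]
Hence $b(x+y)/b(x-y)=1+4w$, where $w\in\cD^{\prime}(\Z[x],\Z[y])$ involves only
monomials $x^{j}y^{k}$ with $j,k\geq1$. Since $4x^{j}y^{k}=(2x^{j})(2y^{k})$,
every factor of the product lies in $\cD^{\prime}(\mathcal{O},\mathcal{O})$.
\end{proof}

Together with (\ref{norm}) and (\ref{dec}), this proves Theorem \ref{div} for
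$Sp(n)$.

\subsection{Real bundles}

Now let $\xi=\ch V_{\CC}$ for a real vector bundle $V$ on $C\times S$. We have
to recover the factor $2$ lost in Lemma \ref{quat}. We use Anderson duality for
$KO$ (see \cite[Appendix B]{FMS} or \cite{HS}): for a finite complex $S$, the
Kronecker pairing with values in $KO_{4}(\mathrm{pt})=\Z$ induces a surjection
\[
KO_{i}(S)\rightarrow\mathrm{Hom}(KO^{i-4}(S),\Z).
\]

\begin{lemma}
\label{parity}If $4\nmid d$, then $j!\,k!\,\langle\xi,y\times z\rangle$ is an
even integer for all $y\in H_{d}(C,\Z)$ and $z\in H_{q}(S,\Z)$.
\end{lemma}

\begin{proof}
Let $Y$ be a finite complex and $w\in H_{m}(Y,\Z)$, with $4\nmid m$. Choose
$h\in\{1,2,3\}$ such that $m+h=2s$ with $s$ even. For
$W\in KO^{-h}(Y)=\widetilde{KO}(\Sigma^{h}Y_{+})$ put
\[
f_{w}(W)=\fl{m/2}!\,\langle\ch W_{\CC},\Sigma^{h}w\rangle.
\]
This is an integer, by Bott periodicity and the first step in the proof of Lemma
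\ref{kunneth}. We claim that it is even. On a suspension
$(s-1)!\ch_{s}=\pm c_{s}$, and $c_{s}(W_{\CC})$ reduces modulo $2$ to the square
of a Stiefel-Whitney class, which vanishes there. For $h=1,2$ we have
$\fl{m/2}=s-1$. For $h=3$ we have $\fl{m/2}=s-2$, and $s-1$ is odd. The claim
follows.

We may assume that $4\mid d+q$, as otherwise the number in the statement is
zero. Let $i\in\{1,2,3\}$ be the residue of $q$ modulo $4$. By duality, the
homomorphism $\frac{1}{2}f_{z}\colon KO^{i-4}(S)\rightarrow\Z$ is the pairing
with some $\phi\in KO_{i}(S)$. Complexification
$KO_{4}(\mathrm{pt})\rightarrow K_{4}(\mathrm{pt})$ is multiplication by $2$, so
$\langle W_{\CC},\phi_{\CC}\rangle=f_{z}(W)$ for all $W$. The class
$\ch\phi_{\CC}$ lies in degrees congruent to $i$ modulo $4$, and in those
degrees the classes $\ch W_{\CC}$ span $H^{\ast}(S,\Q)$. Hence
$\ch\phi_{\CC}=\pm k!\,z$. The slant product $V/\phi\in KO^{-i}(C)$ then
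satisfies
\[
f_{y}(V/\phi)=\pm j!\,k!\,\langle\xi,y\times z\rangle,
\]
and the left side is even by the claim.
\end{proof}

\begin{lemma}
\label{kernel}Define $\varepsilon\colon\cK^{-}(R)\rightarrow R/2R$ by
$\varepsilon(a)=\sum m!\,a_{m}$. If $\varepsilon(a)=0$, then $a=f-\bar{f}$ for
some $f\in\cK^{0}(R)$.
\end{lemma}

\begin{proof}
We show by induction that $c_{m}=c_{m}(a)\in2R$ for $m\geq1$. For odd $m$ this
follows from Newton's formula $mc_{m}=\sum_{i\geq1}\pm c_{m-i}\,i!\,a_{i}$. For
even $m$, the identity $c(a)\overline{c(a)}=1$ gives
$2c_{m}=\sum_{0<i<m}\pm c_{i}c_{m-i}\in4R$. So there is $f\in\cK^{0}(R)$ with
$c(f)=(1+c(a))/2$. Then $c(\bar{f})=(1+c(a)^{-1})/2$, and hence
$c(f-\bar{f})=c(a)$.
\end{proof}

We can now finish the proof of Theorem \ref{div}. By Lemma \ref{parity},
$\frac{1}{2}\xi^{\mathrm{odd}}$ lies in $\cK$. It is invariant under the
involution, so $\Psi(\xi^{\mathrm{odd}})\in\cD$ by (\ref{norm}).

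In a bidegree $(2j,2k)$ with $j$ and $k$ odd, $\xi^{+}$ vanishes and
$j!k!(\eta+\bar{\eta})$ is divisible by $2$. So Lemma \ref{parity} gives
$(\varepsilon\otimes\varepsilon)(\xi^{-})=0$. A tensor product of injective maps
of $\F_{2}$-vector spaces is injective, and therefore
\[
\xi^{-}\in\ker\varepsilon\otimes\cK^{-}(R^{\prime})+\cK^{-}(R)\otimes\ker\varepsilon.
\]
For $a^{\prime}\in\cK^{-}(R^{\prime})$ we have
$(f-\bar{f})\otimes a^{\prime}=f\otimes a^{\prime}+\overline{f\otimes a^{\prime}}$,
and similarly with the factors exchanged. By Lemma \ref{kernel} and
(\ref{norm}), $\Psi(\xi^{-})\in\cD$. With (\ref{dec}) and Lemma \ref{quat} we
conclude that $\Psi(\xi)\in\cD$, which is Theorem \ref{div} for $O(n)$.

\section{Optimality}

\subsection{Sums of line bundles}

\begin{proposition}
\label{torus}A polynomial $p=\sum a_{\lambda}x^{\lambda}$ is $(d,q)$-admissible
for $U(1)^{n}$ if and only if $N_{d,q}(\lambda)a_{\lambda}\in\Z$ for every
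multi-index $\lambda$.
\end{proposition}

\begin{proof}
The condition is sufficient by Theorem \ref{div} for $U(1)$, formula
(\ref{mult}) and Proposition \ref{criterion}.

For the converse, put $C_{2j}=\CC P^{j}$ and $C_{2j+1}=\CC P^{j}\times S^{1}$.
For $d+q=2m$, take the line bundle on $C_{d}\times C_{q}$ with $c_{1}=x+y$ if
$d$ is even, and $c_{1}=x+y+uv$ if $d$ is odd. Here $x,y$ and $u,v$ are the
generators of degrees $2$ and $1$ of the two factors. Then
$\int c_{1}^{m}=\pm m!/(j!k!)$.

Given $\lambda,\kappa,\nu$ as in Lemma \ref{gcd}, put
$d_{i}=\lambda_{i}+\kappa_{i}-\nu_{i}$ and $q_{i}=2\lambda_{i}-d_{i}$. Then
$\sum d_{i}=d$, $\fl{d_{i}/2}=\kappa_{i}$ and $\fl{q_{i}/2}=\nu_{i}$. The
product of the bundles above is a $U(1)^{n}$-bundle on
$\prod C_{d_{i}}\times\prod C_{q_{i}}$. For dimensional reasons only the
monomial $x^{\lambda}$ contributes to (\ref{period}), which gives
\begin{equation}
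a_{\lambda}\,\frac{\lambda!}{\kappa!\,\nu!}\in\Z.\label{nec}
\end{equation}
Lemma \ref{gcd} completes the proof.
\end{proof}

\subsection{Bundles with group $SU(2)$}

\begin{proposition}
\label{exotic}Let $d+q=2m$, with $m$ even and $4\nmid d$. There is an
$SU(2)$-bundle over a product of closed oriented manifolds of dimensions $d$ and
$q$ for which $\int c_{2}^{m/2}$ is an odd multiple of $m!/(2\,j!\,k!)$.
\end{proposition}

Every integral homology class has an odd multiple represented by a closed
oriented manifold \cite[\S15]{CF}. It is therefore enough to obtain the value
$\pm m!/(2\,j!\,k!)$ on a product of two homology classes.

For a line bundle $L$, let $V(L)$ be the $SU(2)$-bundle $L\oplus L^{-1}$. Let
$H$ be the Hopf bundle on $\CC P^{\infty}$, let $X$ be the projective bundle of
$V(H)$, and let $H^{\prime}$ be the tautological line bundle on $X$. Then
$V(H^{\prime})\simeq V(H)$, and the Chern classes $h,h^{\prime}$ of
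$H,H^{\prime}$ have the same square.

The space $X$ is the union of two disc bundles $D_{\pm}$ over $\CC P^{\infty}$,
with $H^{\prime}\simeq H^{\pm1}$ on $D_{\pm}$. They meet in the circle bundle
$\Sigma=\R P^{\infty}$ of $H^{2}$. On $\Sigma$ we identify $H$, $H^{-1}$ and
$H^{\prime}$ with the complexification of the nontrivial real line bundle
$\Lambda$. Since $H^{1}(\Sigma,\Z)=0$, the isomorphisms
$H^{\prime}\simeq H^{\pm1}$ can be chosen to be the identity on $\Sigma$.

For $j\geq1$ let $X_{j}$ be the part of $X$ over $\CC P^{j-1}$, oriented so that
$\langle h^{j-1}h^{\prime},[X_{j}]\rangle=1$. If $f\in H^{2j}(X,\Q)$ restricts
to $f_{\pm}h^{j}$ on $D_{\pm}$, then
\begin{equation}
\langle f,[X_{j}]\rangle=\tfrac{1}{2}(f_{+}-f_{-}),\label{loc}
\end{equation}
as one checks on the basis $h^{j}$, $h^{j-1}h^{\prime}$.

\begin{lemma}
\label{glue}Let $L,L^{\prime}$ be line bundles on a CW complex $Y$, with Chern
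classes $l,l^{\prime}$, such that $V(L)\simeq V(L^{\prime})$. Then there is an
$SU(2)$-bundle on $X\times Y$ with
\[
(-c_{2})^{m/2}/[X_{j}]=\frac{1}{2}\binom{m}{j}\left(l^{m-j}-(l^{\prime})^{m-j}\right).
\]
\end{lemma}

\begin{proof}
Take $V(H\otimes L)$ on $D_{+}\times Y$ and $V(H\otimes L^{\prime})$ on
$D_{-}\times Y$. On $\Sigma\times Y$ these are $\Lambda\otimes V(L)$ and
$\Lambda\otimes V(L^{\prime})$, so they can be glued. The class $-c_{2}$
restricts to $(h+l)^{2}$ and $(h+l^{\prime})^{2}$ on the two pieces, and we
apply (\ref{loc}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{exotic}]
If $d$ is even, then $j$ and $k=m-j$ are odd. Apply Lemma \ref{glue} with $Y=X$,
$L=H^{\prime}$ and $L^{\prime}=H$. As
$\langle(h^{\prime})^{k}-h^{k},[X_{k}]\rangle=1$, we get $m!/(2\,j!\,k!)$ on
$[X_{j}]\times[X_{k}]$.

If $d$ is odd, then $m-j=k+1$. Exchanging the factors if necessary, we assume
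that $j$ is odd and $k$ is even. We shall find a complex $S$, a class
$z\in H_{2k+1}(S,\Z)$ and line bundles on $Y=S^{1}\times S$ such that
$V(L)\simeq V(L^{\prime})$ and
\begin{equation}
\langle l^{k+1}-(l^{\prime})^{k+1},[S^{1}]\times z\rangle=\pm(k+1).\label{goal}
\end{equation}
Lemma \ref{glue} then gives $\pm m!/(2\,j!\,k!)$ on
$[X_{j}\times S^{1}]\times z$.

For $k=0$ take $S=S^{1}$, $L$ of degree one and $L^{\prime}$ trivial. This works
because all $SU(2)$-bundles on a surface are trivial.

For $k\geq2$ let $K$ be the mapping cylinder of the two curves
$t\mapsto(t,\pm t)$ in the torus $S^{1}\times S^{1}$. They become disjoint
circles $\gamma_{\pm}\subset K$. Let $v,v^{\prime}\in H^{1}(K,\Z)$ be the
coordinate classes, so that $v^{\prime}=\pm v$ on $\gamma_{\pm}$. Let
$J,J^{\prime}$ be line bundles on $S^{1}\times K$ with Chern classes
$uv,uv^{\prime}$, where $u$ generates $H^{1}(S^{1},\Z)$. We put
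\[
S=(\gamma_{+}\times D_{+})\cup(K\times\Sigma)\cup(\gamma_{-}\times D_{-})\subset K\times X,
\]
and $L=J\otimes H$, $L^{\prime}=J^{\prime}\otimes H^{\prime}$.

Choose isomorphisms $J^{\prime}\simeq J^{\pm1}$ on $S^{1}\times\gamma_{\pm}$.
They give $L^{\prime}\simeq L^{\pm1}$, and so $V(L^{\prime})\simeq V(L)$, on
$S^{1}\times\gamma_{\pm}\times D_{\pm}$. Over $\Sigma$ this is the tensor
product of the identity of $\Lambda$ with an isomorphism
$V(J^{\prime})\simeq V(J)$ on $S^{1}\times\gamma_{\pm}$. The latter extends to
$S^{1}\times K$, because this complex has dimension $3$ and $SU(2)$ is
$2$-connected. Hence $V(L^{\prime})\simeq V(L)$ on all of $S^{1}\times S$.

Write the cycle $[X_{k}]$ as $\delta_{+}+\delta_{-}$, with $\delta_{\pm}$ a
chain in $D_{\pm}$, and let $\sigma=\partial\delta_{+}=-\partial\delta_{-}$.
Since $H_{2k-1}(\Sigma,\Z)=\Z/2$, we have $2\sigma=\partial\tau$ in $\Sigma$. In
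$K$ we have $\gamma_{+}-\gamma_{-}=2\beta+\partial\omega$, where $\beta$ is the
second coordinate circle. Then
\[
z=\gamma_{+}\times\delta_{+}+\gamma_{-}\times\delta_{-}-\beta\times\tau+\omega\times\sigma
\]
is a cycle in $S$, and in $K\times X$ we have
\[
z-\partial(\omega\times\delta_{+})=\gamma_{-}\times[X_{k}]+\beta\times(2\delta_{+}-\tau).
\]
As $k$ is even, $l^{k+1}-(l^{\prime})^{k+1}$ equals $(k+1)u(v-v^{\prime})h^{k}$
plus terms without $u$. We have $\langle h^{k},[X_{k}]\rangle=0$ and
$\langle v-v^{\prime},\beta\rangle=-1$. Finally, $2[X_{k}]$ is the sum of the
cycle $2\delta_{+}-\tau$ in $D_{+}$ and a cycle in $D_{-}$. Formula (\ref{loc})
with $f_{+}=1$ and $f_{-}=0$ gives $\langle h^{k},2\delta_{+}-\tau\rangle=1$.
This proves (\ref{goal}).
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The conditions are sufficient by Proposition \ref{criterion} and Theorem
\ref{div}, the case of $SO(2n+1)$ being contained in that of $O(2n+1)$. The
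classification is part of Proposition \ref{criterion}.

Conversely, let $p$ be admissible. By (\ref{period}), admissibility is preserved
by pullback along homomorphisms of structure groups. Restricting to the maximal
torus, Proposition \ref{torus} gives $N_{d,q}(\lambda)a_{\lambda}\in\Z$. By
(\ref{half}), only the case $G=Sp(n)$, $4\nmid d$ remains.

In that case some $d_{i}$ in the proof of Proposition \ref{torus} is not
divisible by $4$. Replace the corresponding factor by the bundle of Proposition
\ref{exotic}, with $m=\lambda_{i}$. We get a bundle with group
$Sp(1)^{n}\subset Sp(n)$, which shows that an odd multiple of
$a_{\lambda}\lambda!/(2\,\kappa!\,\nu!)$ is an integer. By (\ref{nec}) this
number is itself an integer. This holds for all $\kappa$ and $\nu$, so Lemma
\ref{gcd} and (\ref{half}) give $N_{d,q}^{\prime}(\lambda)a_{\lambda}\in\Z$.
\ \rule{0.5em}{0.5em}

\section{Other structure groups}

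\subsection{Special unitary groups}

Restrictions of admissible polynomials of $U(n)$ are admissible for $SU(n)$. In
the other direction we have the following.

\begin{proposition}
\label{SU}Let $p\in I^{r}(SU(n))$ be $(d,q)$-admissible. Then $n^{r}p$ is the
restriction of a $(d,q)$-admissible polynomial of $U(n)$. If $n\geq r$, so is
$p$.
\end{proposition}

\begin{proof}
The homomorphism $t\mapsto t^{n}/\det t$ maps the maximal torus of $U(n)$ to
that of $SU(n)$. The pullback of $p$ is symmetric and admissible for the torus.
By Proposition \ref{torus} and Theorem \ref{main} it is admissible for $U(n)$,
and it restricts to $n^{r}p$.

If $n\geq r$, every $SU(n+1)$-bundle over a complex of dimension $2r$ reduces to
$SU(n)$. In (\ref{period}) we may take $\dim S\leq q$, so the same polynomial in
the Chern classes is admissible for $SU(n+1)$. Its pullback along the standard
inclusion $U(n)\subset SU(n+1)$ restricts to $p$.
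\end{proof}

\subsection{Even special orthogonal groups}

The proof of Theorem \ref{counter} uses the $\ell$-complete spaces with
polynomial cohomology constructed by Sullivan \cite{Su} and by Clark and Ewing
\cite{CE}. We refer to \cite{BK} for $\ell$-completion and to \cite{Su,May} for
its fiberwise version.

\begin{lemma}
\label{J}Let $\ell\geq7$ be a prime. There is a closed oriented manifold $C$ of
dimension $6\ell-2$, with line bundles $L_{1},\ldots,L_{4}$, such that the
sphere bundle of $L_{1}\oplus\cdots\oplus L_{4}\oplus\R^{2}$ is fiber homotopy
trivial and $\sum_{i}\int_{C}c_{1}(L_{i})^{3\ell-1}$ is prime to $\ell$.
\end{lemma}

\begin{proof}
Let $Z$ be the classifying space of oriented pointed fibrations with fiber
$S^{9}$. It is simply connected with finite homotopy groups. Its
$\ell$-completion $\hat{Z}$ classifies the oriented pointed fibrations whose
fiber is the completion of $S^{9}$. Let $J\colon\B U(1)^{4}\rightarrow Z$
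classify the fiberwise one-point compactification of the sum of $\R$ and the
four universal line bundles, and let $F$ be the homotopy fiber of $J$. We need
an element of the oriented bordism group $\Omega_{6\ell-2}(F)$ on which
$s=\sum x_{i}^{3\ell-1}$ is prime to $\ell$.

Let $T$ be the topological abelian group $K(\Z_{\ell},1)$, the completion of the
circle. Let $\mu\subset\Z_{\ell}^{\times}$ be the group of $(\ell-1)$-th roots
of unity, and put $\mathcal{N}=(T\rtimes\mu)\wr\mathfrak{S}_{4}$. The group
$T\rtimes\mu$ acts on $T$ by affine maps, and hence on its unreduced suspension
$ST$, which we base at a cone point. So $\mathcal{N}$ acts on
\[
ST\wedge ST\wedge ST\wedge ST\wedge T,
\]
where on the last factor we let it act by the inverse of the product of the four
roots of unity. The completion of this space is that of $S^{9}$. Every element
of $\mathcal{N}$ acts with degree one, because the roots of unity cancel and the
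permuted spheres have even dimension. Fiberwise completion gives a map
$\B\mathcal{N}\rightarrow\hat{Z}$ whose restriction to $\B T^{4}$ is the
completion of $J$. As $\hat{Z}$ is complete, this map factors through the
completion $\widehat{\B\mathcal{N}}$.

The order of $\mu\wr\mathfrak{S}_{4}$ is prime to $\ell$. Hence
$\widehat{\B\mathcal{N}}$ is simply connected, and its cohomology modulo $\ell$
is the ring of invariants in $\F_{\ell}[x_{1},\ldots,x_{4}]$ \cite{CE}. This is
the polynomial ring on the elementary symmetric functions $e_{1},\ldots,e_{4}$
of the $y_{i}=x_{i}^{\ell-1}$. Let $Y$ be the homotopy fiber of
$\B T^{4}\rightarrow\widehat{\B\mathcal{N}}$. Since $\F_{\ell}[x]$ is free over
the invariants, the Eilenberg-Moore spectral sequence gives
\[
H^{\ast}(Y,\F_{\ell})=\F_{\ell}[x_{1},\ldots,x_{4}]/(e_{1},\ldots,e_{4}).
\]
This ring is free over $\F_{\ell}[y]/(e_{1},\ldots,e_{4})$ on the monomials with
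all exponents less than $\ell-1$. The latter ring is the cohomology of the flag
manifold of $\CC^{4}$ with its degrees rescaled, so $y_{i}^{3}\neq0$ in it.
Therefore $s=\sum x_{i}^{2}y_{i}^{3}$ is nonzero in
$H^{6\ell-2}(Y,\F_{\ell})$.

For every $m$, the homology of $Y$ and the oriented bordism of a point with
coefficients in $\Z/\ell^{m}$ are concentrated in even degrees. Hence
$\Omega_{\ast}(Y,\Z/\ell^{m})\rightarrow H_{\ast}(Y,\F_{\ell})$ is onto. By
construction $Y$ maps, over $\B T^{4}$, to the homotopy fiber of the completion
of $J$, and by the fiber lemma \cite[II.4.8]{BK} that fiber is the completion of
$F$. So $s$ is nonzero modulo $\ell$ on some element of
$\Omega_{6\ell-2}(F,\Z/\ell^{m})$. The group $\Omega_{6\ell-3}(F)$ is finitely
generated, and we take $m$ so large that $\ell^{m-1}$ kills its $\ell$-primary
torsion. Then the reduction of our element modulo $\ell$ has zero Bockstein, and
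so it lifts to $\Omega_{6\ell-2}(F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
We have $p=m_{\lambda}/\ell$ with $\lambda=(3\ell,1,\ldots,1)$. For $t=\ell$
inequality (\ref{ineq}) reads $3>2+0$. So $\ell$ divides $N_{d,q}(\lambda)$, and
$p$ is admissible for the torus by Proposition \ref{torus}.

Take $C$ as in Lemma \ref{J} and
$W=L_{1}\oplus\cdots\oplus L_{4}\oplus\R^{2n-7}$, which has rank $2n+1$. There
is a fiber homotopy equivalence from $C\times S^{2n}$ to the sphere bundle of
$W$. Let $V$ be the pullback of the vertical tangent bundle. It is an oriented
bundle of rank $2n$ on $C\times S^{2n}$, with Euler number $\pm2$ on $S^{2n}$,
and $V\oplus\R$ is the pullback of $W$. Now $x_{1}\cdots x_{n}$ is the Euler
class, and $\sum x_{i}^{3\ell-1}$ is a polynomial in the Pontryagin classes
because $3\ell-1$ is even. Hence
\[
\langle p(V),[C]\times[S^{2n}]\rangle=\pm\frac{2}{\ell}\sum_{i}\int_{C}c_{1}(L_{i})^{3\ell-1},
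\]
which is not an integer. By Proposition \ref{criterion}, $p$ is not admissible
for $SO(2n)$.
\end{proof}

\end{document}
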